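\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newtheorem*{main}{Main Theorem}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{conj}{Conjecture}
\def\bZ{\mathbb Z}\def\bQ{\mathbb Q}\def\bC{\mathbb C}\def\bF{\mathbb F}\def\bP{\mathbb P}
\def\cO{\mathcal O}\def\cC{\mathcal C}\def\cT{\mathcal T}
\def\oG{\overline\Gamma}\def\oL{\overline\Lambda}
\def\Aut{\mathrm{Aut}}\def\ord{\mathrm{ord}}\def\mult{\mathrm{mult}}
\def\SL{\mathrm{SL}}\def\HH{\mathrm H}
\newcommand{\para}[1]{\medskip\noindent{\bf #1}}

\begin{document}
\title{Acyclic line bundles and exceptional collections on seventy-four fake projective planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that $74$ of the fake projective planes listed by Cartwright and Steger contain no curve of self-intersection $1$ or $4$. On these surfaces every numerically exceptional sequence of line bundles is exceptional. Thus the conjecture of Galkin--Katzarkov--Mellit--Shinder holds for them with every choice of line bundles. The main tool is a minimum principle on a Bruhat--Tits building, which requires no automorphism of the surface.
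\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\para{1.1} Let $M$ be a fake projective plane, that is, a smooth complex surface of general type with the Betti numbers of $\bP^2$. These surfaces are arithmetic quotients of the complex ball $B$, classified by Prasad--Yeung \cite{PY} and Cartwright--Steger \cite{CS}. They come in complex conjugate pairs.

A line bundle $N$ on $M$ has a degree $d\in\bZ$, normalized by $\deg K_M=3$. We have $N^2=d^2$ and $\chi(N)=(d-1)(d-2)/2$. There are $|\HH_1(M,\bZ)|$ line bundles of each degree. Those of degree $1$ and $2$ have Euler characteristic zero, and the question is whether they are \emph{acyclic}, meaning that all their cohomology vanishes.

\para{1.2} Galkin, Katzarkov, Mellit and Shinder \cite{GKMS} conjectured that if $K_M$ is divisible by $3$, then $\cO_M,-L,-2L$ is an exceptional collection for \emph{some} $L$ with $K_M=3L$. The main theorem of Lai and Yeung \cite{LY} is this statement for $15$ pairs, all with non-trivial automorphisms. We study the following stronger conjecture, which goes back to Fakhruddin \cite{F} and is recorded in \cite{BF}.

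\begin{conj}\label{conj}
Every line bundle of degree $1$ or $2$ on a fake projective plane is acyclic.
\end{conj}

\begin{main}
Let $M$ belong to one of the $37$ pairs in Table \ref{tab}. Then $M$ has no effective divisor of degree $1$ or $2$, and Conjecture \ref{conj} holds for $M$. A sequence of line bundles $\cO_M,E_1,E_2$ is an exceptional collection if and only if $\deg E_1=-1$ and $\deg E_2=-2$.
\end{main}

\begin{table}[ht]
\caption{The planes of the Main Theorem. Names and orders are those of \cite{CS}, see also \cite[Appendix]{GKMS}.}\label{tab}
{\small
$\begin{array}{|l|l|l|c|}\hline
\text{field}&M&|\HH_1(M,\bZ)|&\S\\ \hline\hline
a=7,\ p=2&(\emptyset,7_{21}),\ (\{3\},3_3),\ (\{3,7\},3_3),\ (\{5\}),\ (\{5,7\})&84,48,24,36,18&3\\
a=15,\ p=2&(\emptyset,3_3),\ (\{5\},3_3),\ (\{3\},3_3),\ (\{3,5\},3_3)&72,36,24,12&3\\
a=15,\ p=2&(\{3\},(D3)_3),\ (\{3,5\},(D3)_3)&6,3&3\\
\cC_{20},\ p=2&(\{3+\},\{3+\}_3),\ (\{3-\},\{3-\}_3)&24,24&3\\ \hline
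a=1,\ p=5&(\emptyset,D_3),\ (\{2\},D_3),\ (\{2I\})&248,124,96&4\\
a=2,\ p=3&(\emptyset,D_3),\ (\{2\},D_3),\ (\{2I\})&52,52,48&4\\
\cC_{18},\ p=3&(\{2\},D_3),\ (\{2\},(dD)_3),\ (\{2\},(d^2D)_3),\ (\{2I\})&78,6,6,18&4\\ \hline
a=15,\ p=2&(\emptyset,D_3),\ (\{5\},D_3),\ (\{3\},D_3),\ (\{3,5\},D_3)&28,14,42,21&5\\
a=23,\ p=2&(\emptyset),\ (\{23\})&42,21&5\\ \hline
a=7,\ p=2&(\{7\},7_{21}),\ (\{7\},D_37_7),\ (\{7\},D_37_7')&24,14,28&6\\ \hline
a=7,\ p=2&(\emptyset,D_32_7),\ (\{7\},D_32_7)&16,8&7\\
\cC_{20},\ p=2&(\emptyset,D_32_7)&64&7\\
\cC_2,\ p=2&(\emptyset,d_3D_3),\ (\{3\},d_3D_3)&14,7&7\\ \hline
\end{array}$}
\end{table}

Twenty-six of these pairs are not in the main theorem of \cite{LY}. They include fifteen pairs without automorphisms, and the four pairs on which $K_M$ is not divisible by $3$. On the other eleven pairs, the single collection of that theorem is replaced by all the numerically possible ones. We do not prove Conjecture \ref{conj} in full: thirteen pairs of \cite{CS} remain, see Section \ref{S8}.

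As in \cite[\S3]{GKMS}, the orthogonal complement of such a collection has zero Hochschild homology. It is non-zero because $\mathrm{Pic}(M)$ has torsion.

\begin{coro}
For $M$ in Table \ref{tab} there are exactly $|\HH_1(M,\bZ)|^2$ exceptional collections of line bundles $\cO_M,E_1,E_2$. The orthogonal complement of each is an $H$-phantom.
\end{coro}

\para{1.3} The vanishing theorems in degree two of \cite{GKMS,K,DD,GKS,LY} concern line bundles fixed by automorphisms. Catanese and Keum \cite{CK} exclude curves of degree one on several planes with automorphisms. In \cite{BJLM} the torsion twists on one plane are studied by means of explicit equations. The work closest to ours is \cite{F}, where reduction modulo $2$ is used to treat a natural class of line bundles on the three planes with a torsion-free $2$-adic uniformization. The idea of applying $p$-adic uniformization to the problem is taken from there.

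We write a cover of $M$ as a quotient of the Drinfeld plane, and look at a section at a vertex of the building where its norm is largest. This disposes at once of the twists by characters of the $p$-adic lattice. The resulting Theorem \ref{T1} extends the vanishing of \cite{F} to all residue fields and to lattices with torsion.

Most of the paper is about the other twists, which ramify along the special fibre. Those of order $13$ and $31$ have too many Galois conjugates. Those of order $7$ force a Hecke operator modulo $2$ to have a kernel. Two of the planes have a further twist of order $2$, which we treat by hand.

\para{Organization.} Section \ref{S2} describes the torsion line bundles, and Section \ref{S3} proves the minimum principle. The last column of Table \ref{tab} shows where each plane is settled. The Main Theorem is the union of Lemma \ref{acyc} and Theorems \ref{T1}--\ref{T5}.

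\para{Notation.} Line bundles are written additively, and $C_n$ is the cyclic group of order $n$. Torsion line bundles are identified with characters of the fundamental group.

\section{Line bundles on fake projective planes}\label{S2}

\para{2.1} We first reduce the Main Theorem to one vanishing statement.

\begin{lemm}\label{acyc}
The Main Theorem holds for $M$ if $M$ has no effective divisor of degree $2$.
\end{lemm}
\begin{proof}
By doubling, there is none of degree $1$. Serre duality exchanges degrees $1$ and $2$, so $h^0=h^2=0$ in both degrees, and $h^1=0$ by Riemann--Roch. The sequence $\cO_M,E_1,E_2$ is exceptional exactly when $-E_1$, $-E_2$ and $E_1-E_2$ are acyclic, that is, have degree $1$ or $2$.
\end{proof}

\para{2.2} We recall the groups $\Pi=\pi_1(M)$ from \cite{PY,CS}. The name of $M$ specifies a totally real field $k$ and a CM extension $\ell$. Either $k=\bQ$ and $\ell=\bQ(\sqrt{-a})$, or
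$$\cC_2:\ \ell=\bQ(\sqrt5,\sqrt{-3}),\qquad \cC_{18}:\ \ell=\bQ(\sqrt6,\sqrt{-3}),\qquad \cC_{20}:\ \ell=\bQ(\sqrt7,\sqrt{-1}).$$
The place $v$ of $k$ over $p$ splits in $\ell$. Its residue field has $q=p$ elements, except that $q=4$ for $\cC_2$.

Let $G$ be the special unitary group of the cubic division algebra over $\ell$ ramified over $v$. The set $\cT$ in the name specifies parahoric subgroups $P_w\subset G(k_w)$, where $\{2I\}$ means an Iwahori subgroup over $2$. Put $\Lambda=G(k)\cap\prod P_w$, with image $\oL$ and normalizer $\oG$ in $\mathrm{PU}(2,1)$. Then $\oG/\oL$ is $C_3\times C_3$ for $\cC_2$ and $\cC_{18}$, and $C_3$ otherwise. At an odd place $w\ne v$ where $P_w$ is not hyperspecial, its reductive quotient is
$$R_w=\begin{cases}\mathrm{SO}_3(\bF_w)&w\text{ ramified in }\ell,\ w\notin\cT,\\ \SL_2(\bF_w)&w\text{ ramified in }\ell,\ w\in\cT,\\ \mathrm U_2(\bF_w)&w\text{ inert in }\ell,\ w\in\cT.\end{cases}$$

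The last entry of the name describes $\Pi\subset\oG$.
\begin{itemize}
\item If it is absent, $\Pi=\oG$.
\item For $D_3$, $(dD)_3$, $(d^2D)_3$, the group has index $3$ and contains $\oL$. In the case $D_3$ it consists of the elements represented by units at $v$. For $d_3D_3$ it is $\oL$.
\item For $7_{21}$, $3_3$, $\{3\pm\}_3$, it is the preimage of a Sylow $2$-subgroup of $R_w$, with $w$ over $7$ or $3$ respectively.\footnote{For $7_{21}$ see \cite{Mu,AK}. In the other cases one can check directly that this preimage is torsion-free. An element of order $3$ of $\oG$ has a lift whose cube is $\lambda^{\pm1}$, with $\lambda=(-3+\sqrt{-7})/4$ or $(1+\sqrt{-15})/4$. If it had trivial image in $R_w$, then $\lambda$ would be a cube modulo $9$, respectively $3$, which it is not.}
\item For $(D3)_3$, it is the kernel of a product of cubic characters of $\oG/\oL$ and of $R_3$.
\item For $D_37_7$ and $D_37_7'$, it is the preimage in $\Lambda$ of one of the two classes of subgroups $S_4\subset\mathrm{PSL}_2(\bF_7)$.
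\end{itemize}

The group $G(k_v)$ has a cyclic quotient of order $q^2+q+1$. Fix a character $\chi$ of it of prime order $m$, where $m=31,13,7,7$ for $q=5,3,2,4$. Conjugation by units fixes $\chi$. So $\chi$ defines a line bundle $\tau$ of order $m$ on the planes labelled $D_3$, $d_3D_3$, $D_37_7$, $D_37_7'$. It also does so for $a=23$: there the primes over $2$ generate the class group $C_3$, so all of $\oG$ is represented by units at $v$. On the other planes put $\tau=0$.

\para{2.3} Put $F=k_v$. Let $\Omega$ be the complement of the $F$-rational lines in $\bP^2_{\bC_p}$, and let $G'$ be the special unitary group of a definite hermitian form on $\ell^3$.

We use the uniformization theorem of Rapoport--Zink \cite{RZ} and Varshavsky \cite{V} in the following form. There are identifications $\bC\cong\bC_p$, $G'(k_v)=\SL_3(F)$ and $G'(\mathbb A_f^v)=G(\mathbb A_f^v)$ such that
$$B/\Lambda_K\cong\Omega/\Gamma_K,\qquad \Lambda_K=G(k)\cap K,\quad\Gamma_K=G'(k)\cap K,$$
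compatibly for all compact open $K\subset G(\mathbb A_f^v)$. The same holds for the adjoint groups. The tautological bundle $L_0$ of $B$ corresponds to $\cO(-1)$. The cyclic cover defined by $\chi$ pulls back to an $\SL_3(F)$-equivariant cover of $\Omega$, and we write $\mathcal L$ for the associated line bundle.

For a lattice $\Gamma\subset\mathrm{PGL}_3(F)$ we have, in the orbifold sense,
\begin{equation}\label{mass}
\chi(\cO_{\Omega/\Gamma})=\tfrac13(q-1)^2(q+1)\sum_A|\Gamma_A|^{-1},
\end{equation}
where $A$ runs over the vertices of the building modulo $\Gamma$, see \cite{Mu}.

Let $M$ be a plane of Sections \ref{S3}--\ref{S6}. It is covered by $M'=B/\Lambda_K$ for small $K$. We call a torsion bundle on $M$ \emph{split} if its pull-back to $M'$ is defined by a character of $\Gamma_K$. This is the case if the pull-back comes from a character of $K$.

\begin{lemm}\label{tors}
\begin{enumerate}
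\item There is a line bundle $L$ on $M$ which pulls back to $L_0$ on $M'$, and such that the order of $3L-K_M$ is a power of $3$.
\item Suppose $a\neq1,2$. Every torsion bundle on $M$ has the form $j\tau+\epsilon$ with $\epsilon$ split, except possibly on $(\{7\},7_{21})$ and $(\{7\},D_37'_7)$. There the bundles of this form are a subgroup of index at most $2$.
\end{enumerate}
\end{lemm}
\begin{proof}
(1) The group $\oG$ is the image of a subgroup $U$ of the $k$-points of the full unitary group, containing the scalars $\ell^1$ of norm one. For $\cC_{18}$ let $\eta:U\to\mathrm U_1(\bF_2)=\mu_3$ be given by the reduction to $\mathrm U_2(\bF_2)\times \mathrm U_1(\bF_2)$. Otherwise let $\eta=1$.

The character $\eta(z)/z$ of $\ell^1$ kills $\mu_3(\ell)$. So it equals $\lambda(z^3)$ for a unitary character $\lambda$ of $\ell^1$. The twist of $L_0$ by $\eta^{-1}\cdot(\lambda\circ\mathrm{Nrd})$ descends to $M$ and has the stated properties.

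(2) We count the characters of the required form. Those of $\Pi/(\Pi\cap\oL)$ contribute a factor $1$, $3$ or $9$, and $\tau$ contributes $m$ when it is non-zero. The places $w\ne v$ contribute independently, by strong approximation. The factor depends on the image of $\Pi\cap\oL$ in $R_w$:
$$\begin{array}{|c|c|c|c|}\hline
R_w&\text{all of }R_w&\text{Sylow $2$-subgroup}&\text{preimage of }S_4\\ \hline
\mathrm{SO}_3(\bF_w)&2&4w\ \ (w=3,7)&\\
\SL_2(\bF_w)&3\text{ if }w=3,\text{ else }1&4&2\\
\mathrm U_2(\bF_w)&6\ \ (w=5)&8\ \ (w\mid3)&\\ \hline\end{array}$$
The Sylow subgroups are dihedral, quaternion and $C_4\wr C_2$. The factor $w$ in the first row comes from the next layer of $P_w$, the traceless symmetric matrices, on which the dihedral group has one-dimensional coinvariants.

These characters are $\Pi$-invariant and $\Pi/(\Pi\cap\oL)$ is cyclic, so they extend to $\Pi$. The exception is $(D3)_3$, for which we omit the factor at $3$. For $\cC_{18}$ the sign of $\mathrm{PU}_2(\bF_2)=S_3$ is a character of $\Pi$ and contributes $2$.

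In each case the product is the order given in Table \ref{tab}, apart from the two planes named, where it is $12$ and $14$.
\end{proof}

\para{2.4} The next lemma also covers the two planes $\cC_2$ of the table, with $L$ the unique cubic root of $K_M$.

\begin{lemm}\label{gal}
Suppose $\tau\ne0$ and $a\ne7$. Then $M$ has a smooth projective model over $W(\overline\bF_m)$, to which the cover defined by $\tau$ extends as a $\bZ/m$-torsor. If $\epsilon$ has order prime to $m$, then $h^0(dL+j\tau+\epsilon)$ is the same for all $j\not\equiv0\bmod m$.
\end{lemm}
\begin{proof}
The prime $m$ is unramified in $\ell$ and the level is hyperspecial at $m$. So $M$ and its cover are quotients of a component of a compact PEL Shimura variety with good reduction \cite{Ko}, by finite groups of Hecke operators prime to $m$.

The stabilizer of a point of the special fibre embeds in $E^\times/\ell^\times$, where $E$ is the endomorphism algebra of the point. Elements of $E$ have degree at most $3$ over $\ell$, while $[\ell(\zeta_m):\ell]\geq6$. Hence the stabilizer has order prime to $m$. Its fixed scheme is then smooth over the base and meets the generic fibre. So the stabilizer is trivial, which gives the first assertion.

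Inertia acts trivially on $\HH^2(M,\bZ_l(1))$ for $l\neq m$. It therefore fixes $dL+\epsilon$, some prime-to-$m$ multiple of which is a multiple of $K_M$. It acts on $\langle\tau\rangle=\mathrm{Hom}(\bZ/m,\mu_m)$ by the cyclotomic character, which is onto $\bF_m^\times$.
\end{proof}

\section{Curves on the Drinfeld plane}\label{S3}

\para{3.1} Let $\pi$ be a uniformizer of $F$, of valuation $1$. A vertex of the building is the class of a lattice $A$ of linear forms on $F^3$. There are three orbits under $\SL_3(F)$, called types. To $A$ belongs a plane over $\bF_q$, and ``line'' and ``point'' will mean rational ones.

A line $l=\{z=0\}$ at $A=\langle x,y,z\rangle$ gives an edge $A\to A'=\langle x,y,z/\pi\rangle$. Seen from $A'$, this edge is the point $P=\{x=y=0\}$.

Let $s\neq0$ be a section of a line bundle of degree $2$ on $M$. Some power $s^n$ is a pluricanonical form, hence a holomorphic section $f$ of $\cO(-2n)$ on $\Omega$. Let $w_A(f)$ be its Gauss valuation in the coordinates $x,y,z$, and put
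$$\nu(A)=\tfrac1n w_A(f)-\tfrac23\,\mathrm{val}\det(x,y,z).$$
This depends only on the vertex and is $\Gamma_K$-invariant, so it has a minimum. After scaling, $f$ reduces at $A$ to a non-zero homogeneous rational function $\bar f_A$ of degree $-2n$, regular off the lines.

We write formally $\bar s_A=\bar f_A^{1/n}$, defined up to a constant. Let $\ord_l$ and $\mult_P$ be its order along a line and its multiplicity at a point. These are rational numbers. Along any other curve the order of $\bar s_A$ is a non-negative integer, because $\mathrm{div}(f)$ is divisible by $n$ and the formal model is smooth off the lines.

\begin{lemm}\label{edge}
For an edge $A\to A'$ with line $l$ and point $P$,
\begin{equation}\label{E}
\ord_l\bar s_A+\tfrac23\ \geq\ \nu(A')-\nu(A)\ \geq\ -\mult_P\bar s_{A'}-\tfrac43 .
\end{equation}
The outer terms differ by an integer. If one inequality is an equality, so is the other.

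Suppose equality holds, and let $s'$ be a section on $\Omega$ of the same bundle with $|s'/s|\le1$ at $A$ and at $A'$. Then the reduction of $s'/s$ at $A$, restricted to $l$, equals its reduction at $A'$, restricted to the exceptional curve over $P$.
\end{lemm}
\begin{proof}
Restrict $f$ to $x=1$, $y=\xi$, where $\xi$ is integral with general residue. This line meets $\Omega$ in a set containing the annulus $|\pi|<|z|<1$ and almost all residue discs of its two boundary circles.

The Gauss valuation of $f$ at radius $|\pi|^t$ is a concave piecewise linear function of $t\in[0,1]$, going from $w_A(f)$ to $w_{A'}(f)$. Its first slope is $n\,\ord_l\bar s_A$. By homogeneity its last slope is $-n(\mult_P\bar s_{A'}+2)$. The difference of the two is the number of zeros in the annulus, which is divisible by $n$. Comparing both slopes with that of the chord gives the first three assertions.

In the case of equality $s$ has no zero in the annulus. Then $s'/s$ is a Laurent series bounded by $1$, and both restrictions take at $\bar\xi$ the reduction of its constant term.
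\end{proof}

\begin{lemm}\label{shape}
Normalize $\min\nu=0$ and suppose $\nu(A)\le\delta$. For each line $l$ at $A$, let $\rho_l$ be the largest element of $-\ord_l\bar s_A+\bZ$ not exceeding $\frac23+\delta$. Then
$$\bar s_A=\Phi\cdot\prod_l l^{-\rho_l},$$
where $\Phi$ is a non-zero form of degree $\sum\rho_l-2$. It vanishes at each point $P$ with $\sum_{l\ni P}\rho_l>\frac43+\delta$.
\end{lemm}
\begin{proof}
By (\ref{E}), $\ord_l\bar s_A\geq-\frac23-\delta$ and $\mult_P\bar s_A\geq-\frac43-\delta$ for all $l$ and $P$.
\end{proof}

\begin{theo}\label{T1}
If $\epsilon$ is split, then $\HH^0(M,2L+\epsilon)=0$. In particular, the thirteen pairs in the first block of Table \ref{tab} have no effective divisor of degree $2$.
\end{theo}
\begin{proof}
A section $s$ pulls back to a section of $\cO(-2)$ on $\Omega$, so all its orders are integers. At a minimum of $\nu$, Lemma \ref{shape} gives $\rho_l=0$ for all $l$ and $\deg\Phi=-2$, which is absurd. In the first block every torsion bundle is split, by Lemma \ref{tors}.
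\end{proof}

\para{3.2} Suppose $q=2$, and let $\Delta$ be the product of the seven lines at a vertex. A section $s$ of $2L+j\tau+\epsilon$, with $\epsilon$ split, pulls back to a section of $\cO(-2)\otimes\mathcal L^j$. For $g\in\SL_3(F)$ the quotient $g^*s/s$ is a meromorphic function, so its orders are integers. As $\SL(A)$ is transitive on the lines,
$$-\ord_l\bar s_A\equiv r(A)/7\pmod\bZ$$
for some $r(A)\in\bZ/7$ depending only on the type of $A$. By Lemma \ref{edge}, $r(A)+3r(A')=0$, that is, $r(A')=2r(A)$. So the set of values of $r$ is $\{0\}$, $\{1,2,4\}$ or $\{3,5,6\}$. The first is excluded by the proof of Theorem \ref{T1}.

\section{The case of $q>2$}\label{S4}

\para{4.1} We begin by completing Lemma \ref{tors}.

\begin{lemm}\label{a12}
For $a=1,2$, every torsion bundle of order prime to $m$ is split.
\end{lemm}
\begin{proof}
On a plane labelled $D_3$ these bundles come from $M/\Aut(M)$, see \cite[Table 2]{LY}. So they are characters of $\oG$, which contains the group of the plane $\{2I\}$. It is therefore enough to treat the plane $\{2I\}$. Write it as $\Omega/\Gamma$ with $\Gamma\subset\mathrm{PU}_3(\ell)$. We must show that $\Gamma$ has $96$ characters if $a=1$, and $48$ if $a=2$.

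\emph{Vertices.} Let $O$ be the ring of integers of $\ell$, and $\Gamma_0$ the image of $\mathrm U_3(O[1/p])$. Its orbits of vertices are the classes in the genus of $O^3$, see \cite{H,S}. For $a=1$ there is only $O^3$, with stabilizer of order $96$. For $a=2$ there are two: $O^3$, with stabilizer of order $24$, and the sum of $O$ and the even unimodular binary lattice, with stabilizer $\mathrm{GL}_2(\bF_3)$.

By (\ref{mass}), $\chi(\cO_{\Omega/\Gamma_0})=\frac13$, so $\Gamma_0$ is maximal at $2$. Modulo the prime over $2$ it acts by permutation matrices, and the local kernel is pro-$2$. Thus $\Gamma$ is the subgroup fixing the third basis vector modulo this prime. It has the same orbits of vertices as $\Gamma_0$. Its stabilizers are the Sylow $2$-subgroups: $O^\times\wr C_2$ for $O^3$, and a semidihedral group of order $16$ for the second lattice.

\emph{Edges.} At $O^3$ there are five orbits $\mathsf a,\mathsf b,\mathsf c,\mathsf d,\mathsf e$ of lines, represented by $z$, $x$, $x-y$, $x-z$, $x+y+z$. At the second lattice there are three orbits $\mathsf a',\mathsf b',\mathsf e'$, of sizes $1,4,8$. The orbits of points are dual to these.

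All edge stabilizers, except that of $\mathsf a'$, are generated by complex reflections. A reflection in a vertex stabilizer is determined, up to conjugacy in that stabilizer, by its eigenvalue and by the $\Gamma$-orbit of its primitive root modulo the prime over $2$.

These invariants and the orders of the stabilizers match each orbit of lines with the dual orbit of points, apart from $\mathsf e,\mathsf e'$ when $a=2$. By connectedness those two join the two vertices, in opposite directions.

\emph{Chambers.} Put $\mathsf e'=\mathsf e$ if $a=1$. The orbits of points on a line, under the stabilizer of the line, are
$$\mathsf a:\mathsf{b,c}\qquad \mathsf b:\mathsf{a,b,d}\qquad \mathsf c:\mathsf{a,c,e}'\qquad \mathsf d:\mathsf{b,d,e}'.$$
In addition we have $\mathsf e:\mathsf{c,d,e,e}$ if $a=1$. If $a=2$ we have
$$\mathsf e:\mathsf{c,d,e}'\qquad\mathsf a':\mathsf b'\qquad\mathsf b':\mathsf a',\mathsf b',\mathsf e\qquad\mathsf e':\mathsf b',\mathsf e,\mathsf e.$$
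These flags are the corners of the triangles of the quotient complex $Y$, and they fit together in only one way. The triangles are $\mathsf{abb}$, $\mathsf{acc}$, $\mathsf{bdd}$, $\mathsf{cee}'$, $\mathsf{dee}'$, together with $\mathsf a'\mathsf b'\mathsf b'$ and $\mathsf b'\mathsf e'\mathsf e$ if $a=2$. Hence $\HH_1(Y,\bZ)$ is $C_{12}$, respectively $C_6$. Since $Y$ has Euler number $1$, $\HH_2(Y,\bZ)=0$.

\emph{Characters.} The action on the building gives an exact sequence
$$0\to\HH^1(Y,\bC^\times)\to\mathrm{Hom}(\Gamma,\bC^\times)\to X\to\HH^2(Y,\bC^\times)=0.$$
Here $X$ is the group of $\Gamma$-invariant families of characters of the vertex stabilizers which agree on edge stabilizers. By the description of the reflections, agreement is automatic on the loops of $Y$ other than $\mathsf a'$. It is automatic on $\mathsf a'$ too, since all automorphisms of the semidihedral group fix its characters.

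For $a=1$ we get $|X|=8$. For $a=2$ the edges $\mathsf e,\mathsf e'$ impose the same single condition, and $|X|=4\cdot4/2=8$. This gives $96$ and $48$ characters.
\end{proof}

\para{4.2} The next lemma holds on any fake projective plane.

\begin{lemm}\label{count}
Suppose $M$ has no curve of degree $1$. Let $\deg N=2$ and let $\tau$ have prime order $m\geq13$. Then $N+j\tau$ is not effective for some $j\not\equiv0\bmod m$.
\end{lemm}
\begin{proof}
Suppose there are sections $s_j$ for all $j\neq0$. Their zero curves are distinct and integral. Let $\widetilde M$ be the cyclic cover defined by $\tau$. It is regular by \cite{GKS}, and $h^0(\widetilde M,2N)=3m$ by Kodaira vanishing. The $s_j$ map it rationally onto a non-degenerate $C_m$-stable variety $\Sigma\subset\bP^n$, where $n=m-2\geq11$.

We claim that $\Sigma$ is rational. This is clear if it is a curve. If it is a surface of degree $d$, count quadrics on two successive general hyperplane sections. Castelnuovo's bound gives
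$$3n+6\geq(n+1)+n+\min(d,2n-3).$$
So $d\le n+5<2n-2$, and $\Sigma$ is birationally ruled \cite[Lemme 1.4]{B}. Being dominated by a regular surface, it is rational.

By the holomorphic Lefschetz formula, $C_m$ fixes a point of an equivariant resolution of $\Sigma$. Take local eigencoordinates there, and the monomial valuation $\omega$ with rationally independent weights. Eigenfunctions with different characters have different values.

Extend $\omega$ to $\bC(\widetilde M)$. At its centre, the local equations $f_j$ of the $s_j$ have $m-1\geq12$ distinct values. So the centre is a closed point. Let $e>0$ be the value of a general element $u$ of its maximal ideal. The local intersection numbers $(f_i,f_j)$ are at most $4$.

If $f_i$ is smooth, then $f_j\equiv\text{unit}\cdot u^{(f_i,f_j)}\bmod f_i$. So $\omega(f_j)<\omega(f_i)$ implies $\omega(f_j)\in\{0,e,\dots,4e\}$. Hence at most six of the $f_j$ are smooth or units.

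If several $f_j$ are singular, they are double points with disjoint tangent cones. All but at most one of them then have value $2e$, so at most two are singular. This allows only eight curves, a contradiction.
\end{proof}

\begin{theo}\label{T2}
The ten pairs in the second block of Table \ref{tab} have no effective divisor of degree $2$.
\end{theo}
\begin{proof}
By Lemmas \ref{tors} and \ref{a12}, every line bundle is $dL+j\tau+\epsilon$ with $\epsilon$ split and of order prime to $m$. If $L+j\tau+\epsilon$ is effective, so is $L-j\tau+\epsilon$ by Lemma \ref{gal}, and their sum contradicts Theorem \ref{T1}. So there is no curve of degree $1$.

In degree $2$, use Theorem \ref{T1} if $j\tau=0$, and Lemmas \ref{gal} and \ref{count} otherwise.
\end{proof}

\section{The cases of $a=15$ and $a=23$}\label{S5}

\para{5.1} In this section and the next, $F=\bQ_2$. For a function $c$ on the vertices of one type, put $(Tc)(A')=\sum_{A\to A'}c(A)$.

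\begin{lemm}\label{hecke}
Let $s$ be as in {\bf 3.2}, with $r$ taking the values $1,2,4$. Suppose $\gamma^*s=\psi(\gamma)s$ for $\gamma$ in a lattice $\Gamma\subset\SL_3(F)$, with $\psi$ of finite order. Then there is an $\overline\bF_2$-valued function $c\neq0$ on the vertices with $r=2$ such that $Tc=0$ and $c(\gamma A)=\bar\psi(\gamma)c(A)$, where $\bar\psi$ is the reduction of $\psi$.
\end{lemm}
\begin{proof}
Let $\tilde\nu$ be $\nu$, $\nu-\frac8{21}$, $\nu-\frac{10}{21}$ on the vertices with $r=2,4,1$ respectively. Scale $s$ so that $\min\tilde\nu=0$. By (\ref{E}), at a vertex with $\tilde\nu=0$ we have, respectively,
$$\bar s=\Delta^{-2/7},\qquad \bar s=Q\Delta^{-4/7},\qquad\bar s=\Phi\Delta^{-8/7},$$
with $Q$ a conic and $\Phi$ a sextic.

Some point is not on $Q$, and some line does not divide $\Phi$. By (\ref{E}), the corresponding neighbour has $r=2$ and $\tilde\nu=0$. So in all cases there is a vertex $A_0$ with $r=2$ and $\tilde\nu=0$. Also, by Lemma \ref{edge}, an edge $A\to A'$ with $r(A)=2$ has $\tilde\nu(A)=0$ if and only if $\tilde\nu(A')=0$ and $Q(P)\neq0$.

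Fix an edge $A_0\to A_0'$, with point $P_0$ and conic $Q$. For $g\in\SL_3(F)$, the function $g^*s/s$ reduces at $A_0$ to a constant $c(g)$. It reduces at $A_0'$ to $Q_g/Q$ for a quadratic form $Q_g$. Either reduction may be zero. By Lemma \ref{edge}, $c(g)=Q_g(P_0)/Q(P_0)$.

For $h\in\SL(A_0)$ we have $c(gh)=c(g)c(h)$. For $h\in\SL(A_0')$ we have $Q_{gh}=\kappa(h)h^*Q_g$, with $\kappa$ a character. Both characters are trivial, as $\SL_3(\bZ_2)$ is perfect. Thus $c(g)$ depends only on the vertex $gA_0$, and
$$(Tc)(gA_0')=Q(P_0)^{-1}\sum_{0\neq P\in\bF_2^3}Q_g(P)=0,$$
since each quadratic monomial takes the value $1$ an even number of times. The equivariance is clear.
\end{proof}

\para{5.2} Write $\Gamma_\cT\subset\SL_3(F)$ for the lattice corresponding to $\Lambda$. By (\ref{mass}), the sum $\sum|\Gamma_A|^{-1}$ over the orbits of vertices of one type is $\frac1{21}$ for $a=7$, $\cT=\{7\}$. It is $\frac13$ for $a=15$ and $1$ for $a=23$.

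Scale the hermitian form $h$ to be positive of determinant $1$. At a ramified place $w\in\cT$, the group $P_w$ stabilizes a lattice $\langle u\rangle\oplus H$, where $u$ is a unit and $H$ is a $\sqrt{-a}$-modular plane. Such a plane is hyperbolic. At the other non-split places $P_w$ stabilizes a unimodular lattice.

\begin{lemm}\label{one}
For $(a,\cT)=(7,\{7\})$, $(15,\{3,5\})$, $(23,\{23\})$, the group $\Gamma_\cT$ is transitive on the vertices of each type. The stabilizers have order $21$, $3$, $1$ respectively.
\end{lemm}
\begin{proof}
Suppose $\Gamma_\cT$ has an element of order $2$, or of order $3$ if $a=23$. Its fixed space is a line $\ell e$. The order is a prime split in $\ell$, so this line splits off the lattice at every non-split place.

At an inert place, $h(e,e)$ is therefore a local norm. At a ramified place $e^\perp$ is hyperbolic, so $-h(e,e)$ is a local norm. Thus $-h(e,e)$ is a norm at all finite places and not at infinity, contrary to the product formula.

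The stabilizers therefore have odd order and embed in $\SL_3(\bF_2)$. Order $7$ requires $\sqrt{-7}\in\ell$. So their orders are at most $21$, $3$, $1$, and the values of the sums finish the proof.
\end{proof}

\begin{lemm}\label{l23}
For $a=23$, the operator $T$ is injective on $\Gamma_\cT$-invariant $\overline\bF_2$-valued functions.
\end{lemm}
\begin{proof}
For $\cT=\{23\}$ it is multiplication by $7$. For $\cT=\emptyset$, the orbits of vertices of the three types are the classes of definite unimodular hermitian lattices of rank $3$, sorted by Steinitz class. There are $30$ classes \cite{H,S}. It suffices to show that all complex eigenvalues of $T$ on the functions on this set are units at $2$.

The characters of the class group give three eigenvalues $7\zeta$, with $\zeta^3=1$. Next, there are $27$ triples $(\theta_{-1},\theta_0,\theta_1)$ of unramified Hecke characters of $\ell$ with $\theta_i((\alpha))=(\alpha/\bar\alpha)^i$. Each defines an endoscopic packet of the definite unitary group, trivial at infinity.

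At $23$ the Satake parameter is $(-1,1,-1)$. The local packet has two members, one spherical for each of the two special vertices \cite[\S12.2]{R}. On the component group $\{(\varepsilon_{-1},\varepsilon_0,\varepsilon_1)\}/\pm1$ their characters are $1$ and $\varepsilon_{-1}\varepsilon_1$. The character attached to the compact real group is $\varepsilon_{-1}\varepsilon_1$.

By the multiplicity formula \cite[\S14.6]{R}, exactly one member of the packet which is unramified away from $23$ is automorphic. By Lemma \ref{one} it does not occur for $\cT=\{23\}$, so it occurs for $\cT=\emptyset$. The eigenvalue of $T$ is $2\sum\theta_i(\mathfrak p)$ for a prime $\mathfrak p$ over $2$. At each place over $2$ the three terms have valuations $0,1,2$ in some order, so this is a unit. We have found all $3+27$ eigenvalues.
\end{proof}

An element of order $3$ of $\SL_3(\bF_2)$ fixes one point $P_0$ and one line $l_0$, with $P_0\notin l_0$. The other points form two orbits, on and off $l_0$. The other lines form two orbits, through $P_0$ or not. We keep this notation below.

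\begin{lemm}\label{l15}
Let $a=15$, and let $\psi$ be an $\overline\bF_2$-valued character of $R_3$. Then $T$ is injective on the functions which transform under $\Gamma_\cT$ by $\psi$.
\end{lemm}
\begin{proof}
Suppose $c\neq0$ and $Tc=0$.

{\bf Case 1}: $3\in\cT$ and $\psi=1$. The group $\Gamma_I=\Gamma_{\{3\}}\cap\Gamma_{\{3,5\}}$, of Iwahori level at $5$, has index $6$ in both. An element of order $3$ fixes no point of $\bP^1(\bF_5)$. So by Lemma \ref{one}, $\Gamma_I$ acts freely on the vertices, with two orbits of each type. The matrix of $T$ is
$$\begin{pmatrix}b&7-b\\7-b&b\end{pmatrix},$$
and its determinant is odd.

{\bf Case 2}: $\cT=\{3,5\}$ and $\psi$ is cubic. As $c\ne0$, $\psi$ kills the stabilizers. It extends, through $R_3$, to the adjoint lattice, which is transitive on all vertices with stabilizer $C_3$. There are three orbits of edges: $\mathsf e_0$, given by $l_0$, and $\mathsf e_1,\mathsf e_2$. Let $\psi_i$ be the value of $\psi$ on an element moving a vertex along $\mathsf e_i$.

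Each non-trivial orbit of points meets each non-trivial orbit of lines. So at least two orbits of flags involve both $\mathsf e_1$ and $\mathsf e_2$. The single orbit of chambers containing $\mathsf e_0$ accounts for at most one of them. Hence there is a chamber $\mathsf e_1\mathsf e_1\mathsf e_2$ or $\mathsf e_1\mathsf e_2\mathsf e_2$, which gives $\psi_1=\psi_2$. Six of the seven terms of $Tc$ are then equal and the seventh is non-zero, a contradiction.

{\bf Case 3}: $\cT=\{3\}$ and $\psi$ is cubic. If $h(e,e)=2$, then $e^\perp$ is hyperbolic at $3$. So the involution $\sigma$ with fixed line $\ell e$ preserves a lattice of the required kind at each odd place. By strong approximation we may assume $\sigma\in\Gamma_{\{3\}}$. The stabilizers act freely on the six cosets of $\Gamma_I$. It follows that there are two orbits of each type, with stabilizers of order $6$.

At a lattice which splits along the eigenspaces of $\sigma$, the involution is trivial modulo $2$, and the stabilizer is $C_6$. Call the vertices in these orbits \emph{inner}, and the others \emph{outer}. Such a split lattice has three non-split neighbours of each other type, permuted transitively by $C_3\subset C_6$. On these $\sigma$ acts as a transvection, so they are outer, with stabilizer $S_3$.

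At the place $3$, the group $C_3\subset C_6$ commutes with $\sigma$ and so lies in $\mathrm{SU}(H)\cong\SL_2(\bZ_3)$. The kernel of reduction of this group is torsion-free. Hence $\psi$ is non-trivial on $C_3$, and $c$ vanishes on the inner vertices.

Now evaluate $Tc$ at an outer vertex. The points of $l_0$ are the centres of the three transvections, and they are inner. The lines through $P_0$ are their axes, and they are inner too. If $P$ is the third point of such a line, then $P_0$ and $P$ are two outer neighbours of that line. So $c(P)=\zeta c(P_0)$ with $\zeta$ of order $3$. Since $S_3$ has no cubic character, $\zeta$ is the same for the three points $P$. Thus $0=(1+3\zeta)c(P_0)$, and $c=0$.

{\bf Case 4}: $3\notin\cT$, so that $\psi=1$. Then $c$ is invariant under the kernel of $\Gamma_{\cT\cup\{3\}}\to\SL_2(\bF_3)$. Its translates span a representation of $\SL_2(\bF_3)=Q_8\rtimes C_3$ in characteristic $2$, killed by $T$. This contains an eigenvector, contrary to Cases 1--3.
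\end{proof}

\begin{theo}\label{T3}
The six pairs in the third block of Table \ref{tab} have no effective divisor of degree $2$.
\end{theo}
\begin{proof}
By Lemma \ref{tors} and Theorem \ref{T1}, we need only consider a section of $2L+j\tau+\epsilon$ with $j\neq0$, where $\epsilon$ is given on $\Lambda$ by a character of $\prod R_w$. By Lemma \ref{gal} there is also a section with $-j$ in place of $j$. The product of the two is a section of $\cO(-4)$ on $\Omega$, so their functions $r$ are opposite. One of them therefore takes the values $1,2,4$. Lemma \ref{hecke} now contradicts Lemma \ref{l23} or Lemma \ref{l15}.
\end{proof}

\section{The case of $a=7$ and $\cT=\{7\}$}\label{S6}

Here $\sqrt{-7}\in\ell$ and Lemma \ref{gal} is not available. We use instead the structure of $\Gamma_1=\Gamma_{\{7\}}$ found by Mumford \cite{Mu}, compare Lemma \ref{one}. Its vertex stabilizers are groups $C_7\rtimes C_3$ which inject into $\mathrm{PSL}_2(\bF_7)$. It is simply transitive on chambers. The adjoint lattice, which also maps to $\mathrm{PSL}_2(\bF_7)$, contains an element rotating a chamber.

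\begin{theo}\label{T4}
The three pairs in the fourth block of Table \ref{tab} have no effective divisor of degree $2$.
\end{theo}
\begin{proof}
Let $\Gamma\subset\Gamma_1$ correspond to $\Pi\cap\oL$. It is transitive on the vertices of each type. Its stabilizers are trivial for Mumford's plane $7_{21}$, and are $C_3$ for the other two planes.

Let $s$ be a section of degree $2$, with $\min\nu=0$. By Lemma \ref{tors}, the argument of {\bf 3.2} applies to $s^2$. So there is a set $S_A$ of lines at $A$ such that, modulo $\bZ$,
$$-\ord_l\bar s_A\equiv \tfrac{r(A)}7+\tfrac12\quad(l\in S_A),\qquad -\ord_l\bar s_A\equiv \tfrac{r(A)}7\quad(l\notin S_A).$$
For Mumford's plane $r=0$. For the other two, $s^{14}$ is a $\Gamma$-invariant section of $\cO(-28)$. Hence the form $\Phi$ of Lemma \ref{shape} is $C_3$-invariant.

By Lemma \ref{edge}, $r(A')=2r(A)$, and $l\in S_A$ if and only if $P$ lies on an odd number of lines of $S_{A'}$. By transitivity, $|S_A|$ is the number of such odd points of $S_{A'}$.

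The sets $S_A$ have even size, since $\bar s_A$ has degree $-2$. An even set of lines has no odd point if it is empty or consists of the four lines missing a point. Otherwise it has four odd points. Going round the three types, we find two possibilities: all $S_A$ are empty, or each consists of three lines through a point $P_0$ and one further line $l_0$.

{\bf Case 1}: the $S_A$ are not empty. At a minimum $A$ of $\nu$, Lemma \ref{shape} gives
$$\renewcommand{\arraystretch}{1.3}\begin{array}{|c|ccccccc|}\hline
r(A)&0&1&2&3&4&5&6\\ \hline
\rho_l,\ l\notin S_A&0&\frac17&\frac27&\frac37&\frac47&-\frac27&-\frac17\\
\rho_l,\ l\in S_A&\frac12&\frac9{14}&-\frac3{14}&-\frac1{14}&\frac1{14}&\frac3{14}&\frac5{14}\\
\deg\Phi&0&1&-2&-1&0&-2&-1\\ \hline\end{array}$$
If $r=0$, the constant $\Phi$ vanishes at $P_0$. If $r=1$, the linear form $\Phi$ vanishes at $P_0$ and at the three points of $l_0$. So $r=4$, and the stabilizers are $C_3$.

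Take $A\to A'$ along a line not in $S_A$. Then $r(A')=1$ and $\nu(A')\le\frac23-\frac47=\frac2{21}$. Lemma \ref{shape} with $\delta=\frac2{21}$ gives at $A'$ the same exponents $\frac17$ and $\frac9{14}$, and a linear form vanishing at $P_0$. But the only $C_3$-invariant linear form is the equation of $l_0$, a contradiction.

{\bf Case 2}: the $S_A$ are empty. As before $r\neq0$, so the stabilizers are $C_3$.

Suppose first that $r$ takes the values $1,2,4$. The cover defined by the $2$-torsion part of the twist is then unramified along the special fibre. We can do without this fact, by repeating the first part of the proof of Lemma \ref{hecke}, which uses only (\ref{E}). It shows, by transitivity, that $\tilde\nu=0$ at all vertices with $r=2$ or $4$, and that the conics $Q$ vanish at no point. Being $C_3$-invariant, $Q=\alpha z^2+\beta(x^2+xy+y^2)$.

The second part of that proof applies to $s^2$, which is a $\Gamma$-invariant section of an $\SL_3(F)$-equivariant bundle. It gives a $\Gamma$-invariant function on the vertices with $r=2$, whose values at the seven points are proportional to the values of $Q^2$. By transitivity this function is constant. So $\alpha^2=\beta^2=(\alpha+\beta)^2\neq0$, which is impossible in characteristic $2$.

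So $r$ takes the values $3,5,6$. By Lemma \ref{shape}, $\nu$ has its minimum on the vertices $A'$ with $r=3$, and there $\bar s_{A'}=l_0\Delta^{-3/7}$. Let $A\to A'$, so that $r(A)=5$. A point $P\notin l_0$ gives $\nu(A)\le\frac43-\frac97=\frac1{21}$. By Lemma \ref{shape}, $\bar s_A=\Phi\Delta^{-5/7}$ with $\Phi$ a cubic through all seven points. Some line does not divide $\Phi$, so $\nu(A)=\frac1{21}$ by (\ref{E}).

For $P\in l_0$ the right inequality of (\ref{E}) is strict, hence so is the left one, and $l$ divides $\Phi$. These three lines cover the plane, so they pass through $P_0$. We conclude:
\begin{center}
$(*)$\quad the points of $l_0$ at $A'$ and the lines through $P_0$ at $A$ give the same orbit of edges.
\end{center}

We show that $(*)$ is false. The chambers modulo $\Gamma$ form the set $\Gamma\backslash\Gamma_1$, which is a Fano plane for $\mathrm{PSL}_2(\bF_7)$. Let $g_1,g_2,g_3$ generate the stabilizers in $\Gamma_1$ of the edges of a base chamber, with $g_3$ belonging to the edge $A\to A'$. Each $g_i$ fixes one point $p_i$ and one line $m_i$ of this Fano plane. The chambers containing the edge $l_0$ at $A'$, and those containing the edge $P_0$ at $A$, give $p_1$ and $p_2$. So $(*)$ says that $p_1$ and $p_2$ are in the same $g_3$-orbit.

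Identify the Fano plane with $\bF_7$ by means of the group $\langle g_2,g_3\rangle=C_7\rtimes C_3$. Then $p_2\neq p_3$, and $m_i=p_i+\{1,2,4\}$ for $i=2,3$. Hence exactly one of $p_2\in m_3$ and $p_3\in m_2$ holds. Rotating the chamber shows that $p_3\in m_2$ if and only if $p_1\in m_3$. So exactly one of $p_1,p_2$ lies on $m_3$, which is a $g_3$-orbit. This contradicts $(*)$.
\end{proof}

\section{The cases of $\Aut(M)=C_7\rtimes C_3$ and $C_3\times C_3$}\label{S7}

\begin{theo}\label{T5}
The five pairs in the last block of Table \ref{tab} have no effective divisor of degree $2$.
\end{theo}
\begin{proof}
Let $L$ be the unique cubic root of $K_M$. By \cite{GKS}, no $\Aut(M)$-invariant class of degree $2$ is effective.

{\bf Case 1}: $\Aut(M)=C_7\rtimes C_3$. The torsion of $\mathrm{Pic}(M)$ is killed by $2$, and its $C_7$-invariant part has order at most $2$. There is no curve of degree $1$, since its double would lie in $|2L|$. An effective class of degree $2$ is not $C_7$-invariant. So it gives seven distinct integral curves $D_i$ with $2D_i\in|4L|$.

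The system $|4L|$ is a net, and its Jacobian is a section of $K_M+12L$, of degree $15$. The Jacobian vanishes along each $D_i$. If it is not zero, the residual divisor has degree $15-14=1$, which is impossible.

If it is zero, the net is composed with a pencil, and its general member contains at least two members of that pencil. Their class has degree $2$ and is $\Aut(M)$-invariant, which is again impossible.

{\bf Case 2}: $\Aut(M)=C_3\times C_3$. A class of degree $2$ is $N+j\tau$, where $N=2L+\epsilon$ is invariant and $2\epsilon=0$. By \cite{GKS}, the Heisenberg group of order $27$ acts on $N$ with non-trivial central character. We carry their argument over to the special fibre $M_0$ of the model in Lemma \ref{gal}, in characteristic $7$.

On $M_0$ the bundle $\tau$ is given by a character $\bZ/7\to\overline\bF_7^\times$, so it is trivial. If $N+j\tau$ is effective, then $\HH^0(M_0,N)\neq0$ by semicontinuity. The Heisenberg action gives $h^0(M_0,N)\geq3$, and hence $h^0(M_0,2N)\geq5$. But Kodaira vanishing holds on $M_0$ by \cite{DI}, so $h^0(M_0,2N)=3$.
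\end{proof}

This completes the proof of the Main Theorem.

\section{Remarks on the other cases}\label{S8}

Our arguments do not settle Conjecture \ref{conj} for thirteen pairs of \cite{CS}.

Six of them are the planes labelled $D_3$ in the classes $(a=7,\{3\})$, $(a=7,\{3,7\})$, $(\cC_{20},\{3\pm\})$ and the two classes $\cC_{10}$. Here $\Pi=\oL$, so Theorem \ref{T1} applies and $\cO_M,-L_0,-2L_0$ is exceptional. What is missing is the twists by $\tau$. In the first four cases $\sqrt{-7}\in\ell$, so we cannot reduce to $r\in\{1,2,4\}$. For $\cC_{10}$ the product formula in Lemma \ref{one} gives no contradiction, because $k$ has two real places.

The other seven are $(a=7,\emptyset,D_3X_7)$, $(\cC_{18},\emptyset,d_3D_3)$ and the five remaining planes of the class $(\cC_2,\emptyset)$. For these we have no description of the line bundles like that of Lemma \ref{tors}. Four of the seven appear in the main theorem of \cite{LY}.

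\end{document}
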